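# Characterising slopes without drilling estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wakelin proved that a slope $p/q$ is characterising for a hyperbolic knot once $|q|$ exceeds an explicit function of the systole. Her key step quotes a theorem of Futer, Purcell and Schleimer on how lengths change under drilling. We replace that theorem by an elementary area count and two applications of the 6-theorem. The proof also covers her theorem on satellites with hyperbolic pattern, and it removes the factor $1.9793$ from her bound.

## 1. Introduction

A slope $p/q$ is *characterising* for a knot $K\subset S^3$ if an orientation-preserving homeomorphism $S^3_K(p/q)\cong S^3_{K'}(p/q)$ forces $K'$ to be isotopic to $K$. Lackenby [La2] proved that for hyperbolic $K$ every slope with $|q|$ large is characterising; see also McCoy [Mc]. Sorya [So] extended this to all knots. These general results give no explicit bound.

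Write $E(K)$ for the exterior of $K$, and $\operatorname{sys}$ for the length of a shortest closed geodesic. Wakelin [Wa] found an explicit bound in two cases:

- **(a)** $K$ is hyperbolic and $X=E(K)$.
- **(b)** $K$ is a satellite of a nontrivial knot $J$, the exterior $X$ of the pattern in its solid torus is hyperbolic, and the winding number $w$ satisfies $\gcd(p,w)\ne1$.

In both cases she proved that $p/q$ is characterising if
$$|q|\ge35\qquad\text{and}\qquad q^2\ge 6\sqrt3\left(1.9793\,\frac{2\pi}{\operatorname{sys}(X)}+28.78\right).$$
Case (a) is her main theorem. The bound of Sorya and Wakelin [SW] for arbitrary knots reuses this argument and this constant. I know of no other effective proof. We prove the following stronger statement.

**Theorem 1.** *In cases (a) and (b), the slope $p/q$ is characterising for $K$ if*
$$|q|\ge35\qquad\text{and}\qquad q^2\ge 6\sqrt3\left(\frac{2\pi}{\operatorname{sys}(X)}+28.78\right).$$

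**What is new.** As in [Wa], the cores $c,c'$ of the two surgeries are short geodesics, and the difficulty is to exclude $c\ne c'$. Wakelin quotes [FPS, Corollary 7.20], which says that drilling out $c$ multiplies the length of $c'$ by at most $1.9793$. That result is proved by following $c'$ through a cone-manifold deformation, using estimates on harmonic forms and a continuity argument.

We never compare the length of a geodesic in two metrics. We remove both cores, and observe that in case (a) the resulting manifold has two $S^3$ fillings. A crude count of areas shows that the meridians of $c$ and $c'$ are longer than $2\pi$ there. The 6-theorem, applied to the two $S^3$ fillings in turn, upgrades this to the estimate we need.

The proof uses none of the following results, all of which are used in [Wa]:

- the length comparison theorem of [FPS];
- the Floer-theoretic cosmetic surgery theorem of Ni and Wu;
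- the Gordon–Luecke knot complement theorem;
- the bounds on exceptional surgeries of Gordon–Luecke and Lackenby–Meyerhoff.

It shares with [Wa] the results (I)–(III) below, Mostow–Prasad rigidity, and the standard facts on JSJ decompositions and cables recalled in §5. The only other input is the classical statement (IV).

The straightening of surfaces is due to Thurston. The use of a planar surface with fewest boundary curves comes from the proofs of the 6-theorem [Ag, La1]. That crossing a tube costs area is a familiar idea; see for example [AL]. The removal of cables follows [La2, Mc].

## 2. Preliminaries

All 3-manifolds are oriented. A compact 3-manifold is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. Horocusps are open. The *area* of a horocusp is that of its flat boundary torus, and $\ell(\sigma)$ is the Euclidean length of a homology class $\sigma$ on that torus. If the area is $A$ and $\Delta$ denotes absolute intersection number, then
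$$\ell(\sigma)\,\ell(\tau)\ge \Delta(\sigma,\tau)\,A. \tag{1}$$

We quote four results about a hyperbolic manifold $N$.

**(I) Cusp area** [GHMTY, Theorem 1.2]. Each cusp has an embedded horocusp of area $2\sqrt3$.

**(II) The 6-theorem** [Ag, La1]. Fill some cusps of $N$ along slopes of length greater than $6$, measured on disjoint embedded horocusps. Then the result is not $S^3$, and its boundary is incompressible or empty.

**(III) The Hodgson–Kerckhoff filling theorem** ([HK1, HK2, Ma]; in this form, [FPS, Theorem 5.17 and Corollary 6.13(1)]). Let $s$ be a slope on a horocusp of area $A$, with $L=\ell(s)/\sqrt A\ge7.823$. Then $N(s)$ is hyperbolic, and the core of the filling is isotopic to a simple closed geodesic of length less than $2\pi/(L^2-28.78)$.

**(IV) Short geodesics.** Two distinct simple closed geodesics of length less than $0.071$ have disjoint embedded closed tubes of some radius $R$ with $\cosh R>1.3$. The exterior of these tubes is hyperbolic.

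The first sentence of (IV) is Meyerhoff's consequence of Jørgensen's inequality [Me, §§3, 7]. For geodesics of length at most $\delta<0.107$, he obtains disjoint embedded open tubes with
$$\cosh 2R=\frac{\sqrt{1-2\kappa}}{\kappa},\qquad \kappa=\cosh\sqrt{4\pi\delta/\sqrt3}-1.$$
For $\delta=0.071$ we have $\kappa<0.27$, so $\cosh2R>2.5>2(1.3)^2-1$. The second sentence of (IV) holds for any geodesic link; see [Ko] or [HK1, Lemma 3.8].

Call a slope $\mu$ on $\partial N$ *trivial* if $N(\mu)$ is $S^3$ or has compressible boundary. For $q\ge35$ put
$$\varepsilon(q)=\frac{2\pi}{q^2/(6\sqrt3)-28.78}<0.071 .$$
The second hypothesis of Theorem 1 says exactly that $\operatorname{sys}(X)\ge\varepsilon(|q|)$.

**Lemma 2.** *Let $\mu,s$ be slopes on a cusp of a hyperbolic manifold $N$, with $\Delta(\mu,s)\ge q\ge35$. Suppose that $\ell(\mu)\le6$ on the horocusp of area $2\sqrt3$. (By (I) and (II), this holds if $\mu$ is trivial.) Then $N(s)$ is hyperbolic, and the core is isotopic to a simple closed geodesic of length less than $\varepsilon(q)$.*

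*Proof.* By (1), $\ell(s)\ge q/\sqrt3$. Hence $L^2\ge q^2/(6\sqrt3)>7.823^2$, and (III) applies. ∎

**Lemma 3.** *Horocusps at two different cusps, with areas $A,A'\le2\sqrt3$ and $AA'\le3$, are disjoint.*

*Proof.* This is the usual packing argument. Suppose they meet. Expand the second to area $2\sqrt3$ and shrink the first by the same distance. They still meet and the product of their areas is unchanged, so the first now has area at most $\sqrt3/2$.

Lift the first to $\{z>1\}$ in upper half-space. Some lift of the second has Euclidean diameter greater than $1$. By (I), its translates under the lattice fixing $\infty$ are disjoint. So every nonzero lattice vector is longer than $1$, and the lattice has covolume greater than $\sqrt3/2$. This is a contradiction. ∎

## 3. The two cores coincide

**Proposition 4.** *Let $X,X'$ be hyperbolic manifolds with trivial slopes $\mu,\mu'$. Let $s,s'$ be slopes on the same respective tori, with $\Delta(\mu,s),\Delta(\mu',s')\ge q\ge35$. If $\operatorname{sys}(X)\ge\varepsilon(q)$, then every isometry $X(s)\to X'(s')$ takes the core geodesic to the core geodesic.*

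*Proof.* Use the isometry to identify both fillings with one manifold $W$. By Lemma 2, the core geodesics $c,c'$ are shorter than $0.071$. Suppose $c\ne c'$. Let $V,V'$ be their tubes from (IV), and let $Y$ be the hyperbolic manifold $W\setminus\operatorname{int}(V\cup V')$. The slopes $\mu,s$ lie on $\partial V$, the slopes $\mu',s'$ lie on $\partial V'$, and
$$Y(s')=X,\qquad Y(\mu,s')=X(\mu),\qquad Y(s,\mu')=X'(\mu').$$
Let $C,C'$ be the horocusps of $Y$ of area $\sqrt3$ at $\partial V,\partial V'$. They are embedded and disjoint by (I) and Lemma 3. In §4 we prove the following, without using the hypothesis on the systole.

> **Claim.** On $C$ and $C'$, both $\ell(s)$ and $\ell(s')$ exceed $2\pi$.

Since $\ell(s')>6$, the 6-theorem applied to $Y(\mu,s')$ gives $\ell(\mu)\le6$. By (1), $\ell(s)\ge35\sqrt3/6>10$.

Now shrink $C$ to area $\sqrt3/2$ and expand $C'$ to area $2\sqrt3$. They remain embedded and disjoint, and $\ell(s)>10/\sqrt2>6$. The 6-theorem applied to $Y(s,\mu')$ gives $\ell(\mu')\le6$ on the expanded $C'$.

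So Lemma 2 applies to $Y$ with the slopes $\mu',s'$. It shows that $X=Y(s')$ contains a closed geodesic shorter than $\varepsilon(q)$, a contradiction. ∎

## 4. Proof of the Claim

We measure a planar surface twice, once in $W$ and once in $Y$. Areas of maps are counted with multiplicity.

**Lemma 5 (straightening).** *Let $S$ be a compact connected planar surface with $m+1$ boundary curves. Let $f$ map $S$ to a complete hyperbolic 3-manifold, taking each boundary curve to a noncontractible loop in a tube or horocusp. Then $f$ is homotopic, keeping these curves in their tubes and horocusps, to a piecewise smooth map of area less than $2\pi m$. We may require each boundary curve to map into the core of its tube, or to an arbitrarily short loop in its horocusp.*

*Proof.* The surface is not a disc, so $m\ge1$. Cut $S$ into triangles, with one vertex on each boundary curve and no other vertices, so that every interior edge has distinct endpoints. By Euler characteristic there are $3m-1$ triangles.

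Move the vertices to distinct points, each on the relevant core or deep in the relevant horocusp. Make the edges and triangles geodesic. At each vertex, the two ends of the boundary edge meet at an angle of at least $\pi-\eta$, where $\eta>0$ is as small as we like. By the triangle inequality for angles, the corners at that vertex sum to at least $\pi-\eta$. A geodesic triangle has area $\pi$ minus its angle sum. So the total area is at most
$$(3m-1)\pi-(m+1)(\pi-\eta)<2\pi m. \qquad ∎$$

The hypotheses of the Claim are symmetric in $X$ and $X'$. We may therefore assume that $a:=\ell(s')\le\ell(s)$, and we must show that $a>2\pi$. Put $q'=\Delta(\mu',s')\ge35$. The *winding number* of a loop in $V'$ is its class in $H_1(V')\cong\mathbb Z$. On $\partial V'$ this is, up to sign, its intersection number with $s'$.

### Choosing the surface

A *diagram* is a map $f:(S,\partial S)\to(Y,\partial Y)$ of a compact connected planar surface whose boundary consists of:

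- one *outer* curve, which is either noncontractible in $\partial W$, or lies on $\partial V'$ with winding number not divisible by $q'$;
- $k$ *long* curves, which lie on $\partial V'$ with winding numbers that are nonzero multiples of $q'$;
- $n$ *meridional* curves, which represent multiples of $s$ or of $s'$, possibly zero.

Diagrams exist. Since $Y(s,\mu')$ is $S^3$ or has compressible boundary, some curve of the outer type bounds a singular disc in it. Make this disc transverse to the cores of the two filling solid tori, and delete small discs around the intersection points. Push the rest into $Y$. The new boundary curves represent $\pm s$ and $\pm\mu'$.

Choose a diagram with $k$ minimal and, subject to this, with $n$ minimal. No meridional curve is contractible in $\partial Y$, since we could cap it off. Moreover:

$(*)$ *No embedded arc joining two different boundary curves has image homotopic, relative to its endpoints, into $\partial Y$.*

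Indeed, cutting along such an arc replaces the two curves by one curve representing their sum. If one of the two is outer, so is the sum, and $k$ or $n$ drops. If both are long, $k$ drops. In the remaining cases $k$ is unchanged and $n$ drops.

### Area in $W$

We show that
$$n\le\tfrac{10}{3}\,k. \tag{2}$$

Cap off the meridional curves with discs in $V\cup V'$. This gives a map $g:F\to W$ of a planar surface with $k+1$ boundary curves, all noncontractible. In particular $k\ge1$. By Lemma 5 we may assume that $g$ has area less than $2\pi k$, and that each boundary curve maps into $c'$ or deep into a cusp of $W$. Perturb the radius $R$ so that $g$ is transverse to $\partial V\cup\partial V'$.

We turn $g$ back into a diagram. Let $\Sigma$ be a component of $g^{-1}(V\cup V')$. Identify its tube with $S^1\times D^2$, and write $g|_\Sigma=(g_1,g_2)$. On the frontier of $\Sigma$ in $F$, the map $g_2$ takes values in the circle $\partial D^2$. Let $j$ be its total degree there.

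This circle-valued map extends over $\Sigma$ if $j=0$, or if $\Sigma$ contains a boundary curve of $F$. Otherwise call $\Sigma$ a *crossing*; the map then extends once we delete an open disc from $\Sigma$. Replace $g_2$ by the extension and keep $g_1$, so that winding numbers do not change.

Doing this for every $\Sigma$ produces a diagram with $k$ long curves and one meridional curve for each crossing. By minimality, there are at least $n$ crossings.

The boundary of a crossing is null-homologous in its tube, so it represents $j$ times the meridian, with $j\neq0$. Let $r,\theta$ be the radial and angular coordinates in the tube. The 1-form $(\cosh r-1)\,d\theta$ has derivative $\sinh r\,dr\wedge d\theta$, of norm $1$. By Stokes' theorem, the area of $g$ on a crossing is at least
$$2\pi|j|(\cosh R-1)>0.6\,\pi .$$
Hence $0.6\,\pi n\le2\pi k$, which is (2).

### Area in $Y$

Now apply Lemma 5 to $f$ in the complete hyperbolic metric of $Y$. The resulting map has area less than $2\pi(k+n)$. Shrink $C,C'$ by an arbitrarily small amount, so that their boundaries are embedded, disjoint and transverse to $f$. By $(*)$, different boundary curves lie in different components of $f^{-1}(\overline C\cup\overline{C'})$.

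Consider the component containing a long or meridional curve of class $\sigma$. Its frontier has total class $-\sigma$. Present the horocusp as a quotient of $\{z>1\}$, with $\sigma$ translating in the $x$-direction. Both $dx/z$ and its derivative have norm $1$. By Stokes' theorem, the area of the component is at least $\ell(\sigma)$ minus the length of the boundary curve, and the latter is arbitrarily small. Letting the errors tend to zero, we get
$$\sum\ell(\sigma)\le2\pi(k+n),$$
where the sum is over the long and meridional curves.

A meridional curve has $\ell(\sigma)\ge a$. A long curve has $\Delta(\sigma,s')\ge35$, so $\ell(\sigma)\ge35\sqrt3/a$ by (1). Therefore
$$k\,\frac{35\sqrt3}{a}+na\le2\pi(k+n). \tag{3}$$

### Conclusion

Suppose $a\le2\pi$. Then (3) and (2) give
$$\frac{35\sqrt3}{a}\le2\pi+\frac nk(2\pi-a)\le2\pi+\frac{10}3(2\pi-a),$$
and so
$$\frac{35\sqrt3}{a}+\frac{10a}{3}\le\frac{26\pi}{3}<28 .$$
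By the inequality of arithmetic and geometric means, the left side is at least $2\sqrt{350/\sqrt3}>28$. This contradiction proves the Claim, and completes the proof of Proposition 4. ∎

## 5. Proof of Theorem 1

Let $M=S^3_K(p/q)$. Note that $p\ne0$, since $\gcd(p,q)=1$. The meridian $\mu$ of $K$ is a trivial slope on $X$, so $W=X(p/q)$ is hyperbolic by Lemma 2.

In case (a), $M=W$. In case (b), $M=W\cup E(J)$, and $H_1(W)=\mathbb Z^2/\langle(p,qw)\rangle$ has nontrivial torsion. By Alexander duality, a compact 3-submanifold of $S^3$ has torsion-free $H_1$. So in both cases $M$ is irreducible, and $W$ is a hyperbolic JSJ piece of $M$ that does not embed in $S^3$.

Suppose that $M\cong S^3_{K'}(p/q)$, preserving orientation. Then $K'$ is nontrivial, since $\pi_1M$ is infinite.

**Removing cables.** Start with $(K_1,q_1)=(K',q)$. Let $Z$ be the JSJ piece of $E(K_1)$ containing $\partial E(K_1)$, and put $W_1=Z(p/q_1)$. By the classification of these pieces [Bu, Theorem 4.18], there are two possibilities.

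- *$Z$ is hyperbolic.* Filling $Z$ along the meridian of $K_1$ gives $S^3$ with some disjoint nontrivial knot exteriors removed, possibly none. As $S^3$ contains no incompressible torus, this meridian is a trivial slope. So $W_1$ is hyperbolic by Lemma 2.
- *$Z$ is a torus knot exterior, a cable space or a composing space.* Its Seifert fibres have integral or meridional slope, so $W_1$ is Seifert fibred. Its boundary is incompressible or empty, unless $W_1$ is a solid torus.

If $W_1$ is a solid torus, then $Z$ has two boundary components. So $K_1$ is a cable of a nontrivial knot $K_2$, with winding number $t\ge2$. In this case $M\cong S^3_{K_2}(p/(q_1t^2))$, with the fraction in lowest terms [Go, §7]. Replace $(K_1,q_1)$ by $(K_2,q_1t^2)$ and repeat.

The number of JSJ pieces drops each time, so the process stops. At the end $q$ divides $q_1$, and $q_1=q$ only if no replacement was made.

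**Matching the exteriors.** The JSJ tori of $E(K_1)$ now cut $M$ into hyperbolic and Seifert pieces with incompressible boundary. By uniqueness of the JSJ decomposition, one of these pieces is isotopic to $W$. Every piece other than $W_1$ embeds in $S^3$. So we may choose the homeomorphism $h:M\to S^3_{K_1}(p/q_1)$ to satisfy $h(W)=W_1$. In particular $W_1$ is not Seifert fibred, so $Z$ is hyperbolic.

By Mostow–Prasad rigidity, $h:(W,\partial W)\to(W_1,\partial W_1)$ is homotopic to an isometry. By Proposition 4, this isometry takes core to core. In case (b) it can be glued to $h|_{E(J)}$, because homotopic homeomorphisms of a torus are isotopic. Removing the cores, we obtain an orientation-preserving homeomorphism $E(K)\to E(K_1)$ that takes $X$ to $Z$ and the slope $p/q$ to the slope $p/q_1$.

**Matching the meridians.** This homeomorphism preserves the longitude. So, for a suitable orientation of $K_1$, it acts by
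$$\lambda\mapsto\lambda_1,\qquad \mu\mapsto\mu_1+j\lambda_1$$
for some integer $j$. Since $p\ne0$, it follows that $q_1=q+jp$. As $q$ divides $q_1$ and is coprime to $p$, it divides $j$.

Both $\mu_1$ and $\mu_1+j\lambda_1$ are trivial slopes on $Z$, so $|j|<35$ by Lemma 2. Hence $j=0$. Thus $q_1=q$ and $K_1=K'$, and the homeomorphism takes meridian to meridian. It extends to an orientation-preserving homeomorphism $(S^3,K)\to(S^3,K')$, so $K$ and $K'$ are isotopic. ∎
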